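\documentclass[11pt,letterpaper]{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\theoremstyle{definition}
\newtheorem{lma}{Lemma}[section]
\newtheorem{thm}[lma]{Theorem}
\newtheorem{cor}[lma]{Corollary}
\newtheorem{prop}[lma]{Proposition}
\newtheorem{df}[lma]{Definition}
\newtheorem{rem}[lma]{Remark}
\newtheorem{eg}[lma]{Example}
\newtheorem*{thm*}{Theorem}
\newcounter{theoremintro}
\renewcommand*{\thetheoremintro}{\Alph{theoremintro}}
\newtheorem{defintro}[theoremintro]{Definition}
\newtheorem{thmintro}[theoremintro]{Theorem}
\numberwithin{equation}{section}

\newcommand{\acton}{\curvearrowright}
\newcommand{\ep}{\varepsilon}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Prob}{\mathrm{Prob}}

\title[Paradoxical towers: a short proof]{A short proof of classifiability for crossed products by groups with paradoxical towers}
\author{Claude}
\date{Autonomous unpublished manuscript}

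\begin{document}

\begin{abstract}
Gardella, Geffen, Kranz and Naryshkin proved that if $H$ admits paradoxical towers and $K$ is any countable group, then amenable, minimal actions of $H\times K$ on compact metrizable spaces have dynamical comparison, and that the topologically free ones give Kirchberg algebras in the UCT class. We give a short, self-contained proof, made of one greedy matching and one counting estimate. It applies to every countable group that has a normal subgroup with paradoxical towers.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The purely infinite half of Elliott's classification programme concerns \emph{Kirchberg algebras}, that is, simple, separable, nuclear, purely infinite $C^*$-algebras. It was completed by Kirchberg and Phillips; see \cite{Phi}.

\begin{thm*}[Classification]
A unital Kirchberg algebra satisfying the Universal Coefficient Theorem (UCT) is determined up to isomorphism by its $K$-groups and the class of its unit.
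\end{thm*}

One would like to know which crossed products fall under this theorem. If a countable group $G$ acts amenably, minimally and topologically freely on a compact metrizable space $X$, then the only hypothesis in doubt for $C(X)\rtimes G$ is pure infiniteness. It was verified for various boundary actions by Laca and Spielberg \cite{LS}, Anantharaman-Delaroche \cite{AD}, and Jolissaint and Robertson \cite{JR}. Ma \cite{Ma} later derived it, in the absence of invariant probability measures, from Kerr's \emph{dynamical comparison} \cite{Ker}. In that setting, comparison says that $X\prec U$ for every nonempty open set $U$: the whole space can be covered by finitely many open sets that have pairwise disjoint translates inside $U$.

Gardella, Geffen, Kranz and Naryshkin \cite{GGKN} found a condition on the acting group alone which guarantees comparison.

\begin{defintro}[{\cite[Definition~A]{GGKN}}]\label{df:towers}
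Let $n\in\N$. An infinite\footnote{The word ``infinite'' does not appear in \cite{GGKN}. It only rules out the trivial group, which is tacitly excluded there too. Indeed, if $H$ is finite, then taking $D=H$ forces $|H|\leq\sum_i|A_i|\leq 1$.} countable group $H$ admits \emph{$n$-paradoxical towers} if, given a finite set $D\subseteq H$, one can find $A_1,\ldots,A_n\subseteq H$ and $g_1,\ldots,g_n\in H$ so that the translates $dA_i$, indexed by $(d,i)\in D\times\{1,\ldots,n\}$, are pairwise disjoint, while $g_1A_1,\ldots,g_nA_n$ cover $H$. It admits \emph{paradoxical towers} if this holds for some $n$.
\end{defintro}

Nonabelian free groups, acylindrically hyperbolic groups and many lattices have this property \cite[Theorem~C]{GGKN}. The main result of that paper, \cite[Theorem~B]{GGKN}, is the following theorem in the case where $G=H\times K$ and $X$ is metrizable.

\begin{thmintro}\label{thm:intro}
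Let $G$ be a countable group with a normal subgroup $H$ that admits paradoxical towers, and let $G\acton X$ be an amenable, minimal action on a compact Hausdorff space. Then $G\acton X$ has dynamical comparison. If in addition $X$ is metrizable and the action is topologically free, then $C(X)\rtimes G$ is a Kirchberg algebra in the UCT class.
\end{thmintro}

The purpose of this note is to give a short proof. The comparison statement is proved from the definitions in Lemma~\ref{lma:greedy}, Lemma~\ref{lma:sparse} and Theorem~\ref{thm:main}. The idea is as follows. For any finite set $T\subseteq H$, the towers give a closed set $V\subseteq X$ such that $n$ translates of $V$ cover $X$, and such that each point is sent into $V$ by at most $3n$ elements of $T$. This bound does not depend on $T$. On the other hand, by making a finite set $D\subseteq H$ large, we can offer each point as many ways of entering a given open set as we like, without increasing the number of cosets of $H$ involved. The targets then outnumber the competitors, and a greedy matching moves $V$ into the open set.

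The proof in \cite{GGKN} colors a Cayley graph of $K$ with $m$ colors and builds a separate family of towers for each color. Its count gives $nm$ competitors against $m$ targets. The remaining factor is handled through subequivalence of tuples, an iterated matching lemma with several targets and shrinking margins, and the intermediate notion of $n$-comparison; see \cite[Lemmas~2.5, 2.7 and 3.3--3.5]{GGKN}. The basic step of that matching lemma is taken from \cite{Nar} without proof. Here the size of $D$ absorbs the contribution of $K$, so none of these devices is needed, and neither is the product structure.

Several ingredients are borrowed. Transferring towers to $X$ through level sets of $x\mapsto\mu(x)(A)$, producing many visits to an open set from many translates, and splitting that open set into disjoint pieces are all ideas from \cite{GGKN}. Lemma~\ref{lma:greedy} is the one-target case of Naryshkin's greedy lemma \cite[Lemma~3.1]{Nar}. We prove it by an exact recursion on a closed set and an open set, which dispenses with the metric and the margins of error. What we add is this form of the recursion, the count in Theorem~\ref{thm:main}, and the resulting extension to normal subgroups; see Section~\ref{sec:examples} for examples.

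We mention some later work. The notes \cite[Section~5.3]{Gar} present the argument for $\mathbb{F}_2$ and refer to \cite{GGKN} for the complete proof, and \cite{GHK} adapts the method to certain partial actions. It is conjectured that nonamenability of $G$ is enough for Theorem~\ref{thm:intro}; see \cite[Conjecture~D]{GGKN}. Building on work of Glasner and Liu \cite{GL}, this has been confirmed for free actions on the Cantor set by Elek and Tim\'ar \cite{ET}, and for all zero-dimensional compact metrizable spaces by Liu, Ma and Wu \cite{LMW}. Those results do not contain the theorem of \cite{GGKN}, in which $X$ may have any dimension. We do not use them, and we do not settle the conjecture.

\section{Dynamical subequivalence and greedy matchings}\label{sec:prelim}

This section contains the definitions and two facts that do not involve towers. Throughout, $G$ is a countable discrete group acting on a nonempty compact Hausdorff space $X$. We give the set $\Prob(G)$ of probability measures on $G$ the $\ell^1$-metric and the action $(g\mu)(A)=\mu(g^{-1}A)$.

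\begin{df}
The action $G\acton X$ is \emph{amenable} if for every finite set $L\subseteq G$ and every $\ep>0$ there is a continuous map $\mu\colon X\to\Prob(G)$ with $\|\mu(gx)-g\mu(x)\|_1<\ep$ for all $g\in L$ and $x\in X$.
\end{df}

\begin{df}[\cite{Ker}]
For a closed set $A\subseteq X$ and an open set $B\subseteq X$, we write $A\prec B$ if there are open sets $W_1,\ldots,W_r$ covering $A$, and $g_1,\ldots,g_r\in G$, such that $g_1W_1,\ldots,g_rW_r$ are pairwise disjoint subsets of $B$. The action has \emph{dynamical comparison} if, whenever $O$ and $U$ are nonempty open sets with $\nu(O)<\nu(U)$ for all invariant regular Borel probability measures $\nu$, we have $A\prec U$ for every closed $A\subseteq O$.
\end{df}

In particular, comparison holds if $X\prec U$ for every nonempty open set $U$. For a finite set $S\subseteq G$, a point $x\in X$ and a set $Y\subseteq X$, we put
\[N_S(x,Y)=|\{s\in S\colon sx\in Y\}|.\]
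This counts group elements rather than points, and no freeness is assumed below.

\begin{lma}[cf.\ {\cite[Lemma~3.1]{Nar}}]\label{lma:greedy}
Let $A\subseteq X$ be closed, let $B\subseteq X$ be open, and let $S\subseteq G$ be finite. If $N_{S^{-1}S}(x,A)<N_S(x,B)$ for all $x\in A$, then $A\prec B$.
\end{lma}

\begin{proof}
List the elements of $S$ as $s_1,\ldots,s_m$. At step $k$ we match all that can still be matched by $s_k$. That is, we set $A_0=A$, $B_0=B$, and
\[A_k=A_{k-1}\setminus s_k^{-1}B_{k-1},\qquad B_k=B_{k-1}\setminus s_kA_{k-1}.\]
By induction, every $A_k$ is closed and every $B_k$ is open. Moreover,
\begin{equation}\label{eq:match}
s_k(A_{k-1}\setminus A_k)=B_{k-1}\setminus B_k.
\end{equation}

\textbf{Claim~1:} \emph{$A_m$ is empty.}
Suppose that $x\in A_m$, and consider any $k$ with $s_kx\in B$. Since $x\in A_k$, we have $s_kx\notin B_{k-1}$, so $s_kx\in B_{j-1}\setminus B_j$ for a unique $j$. By \eqref{eq:match}, the element $g=s_j^{-1}s_k\in S^{-1}S$ satisfies $gx\in A_{j-1}\setminus A_j\subseteq A$. This relation determines $j$ from $g$, and hence also $s_k=s_jg$. Thus $s_k\mapsto g$ is injective, which gives $N_S(x,B)\leq N_{S^{-1}S}(x,A)$, a contradiction.

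\smallskip
\textbf{Claim~2:} \emph{if $A_k\prec B_k$, then $A_{k-1}\prec B_{k-1}$.}
Let $W_1,\ldots,W_r$ and $g_1,\ldots,g_r$ witness $A_k\prec B_k$. After shrinking this open cover of the compact set $A_k$, we may assume that the closed set $Z=\bigcup_l g_l\overline{W_l}$ lies in $B_k$. By \eqref{eq:match}, the open set $W_0=s_k^{-1}(B_{k-1}\setminus Z)$ contains $A_{k-1}\setminus A_k$. Its translate $s_kW_0$ lies in $B_{k-1}$ and misses $Z$. Adding $W_0$ and $s_k$ to the lists therefore shows that $A_{k-1}\prec B_{k-1}$.

\smallskip
Since $A_m=\emptyset\prec B_m$, downward induction gives $A\prec B$.
\end{proof}

The passage from comparison to pure infiniteness is due to Ma \cite[Theorem~1.1]{Ma}. For completeness we include a direct argument in the style of \cite{LS}. Recall that a unital $C^*$-algebra other than $\mathbb{C}$ is simple and purely infinite if and only if for every nonzero positive element $a$ there is $y$ with $y^*ay=1$; see \cite[Section~4.1]{Ror}.

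\begin{prop}[Ma]\label{prop:Ma}
Suppose that $G\acton X$ is topologically free, that $X$ is infinite, and that $X\prec U$ for every nonempty open set $U$. Then $C(X)\rtimes_rG$ is simple and purely infinite.
\end{prop}

\begin{proof}
Let $E$ be the canonical faithful conditional expectation onto $C(X)$, and let $u_g$ be the canonical unitaries. Take a nonzero $a\geq0$, scaled so that $\|E(a)\|=3$. Choose a self-adjoint finite sum $b=\sum_{g\in L}b_gu_g$, with $b_g\in C(X)$, such that $\|a-b\|<1$. Then $E(b)>2$ at some point. By topological freeness, there is a nonempty open set $U$ on which $E(b)>2$ and such that $gU\cap U=\emptyset$ for all $g\in L\setminus\{1\}$.

Let $W_l$ and $g_l$ witness $X\prec U$, and let $(p_l)$ be a partition of unity subordinate to $(W_l)$. Set $q_l=p_l^{1/2}\circ g_l^{-1}$ and $v=\sum_lq_lu_{g_l}$. The $q_l$ have disjoint supports, so $v^*fv=\sum_lp_l\cdot(f\circ g_l)$ for $f\in C(X)$. These supports lie in $U$, so $q_kb_gu_gq_l=0$ for $g\in L\setminus\{1\}$ and all $k,l$. Hence $v^*v=1$ and $v^*bv=v^*E(b)v\geq2$. It follows that $v^*av\geq1$, and $y=v(v^*av)^{-1/2}$ satisfies $y^*ay=1$.
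\end{proof}

\section{Towers in a normal subgroup give comparison}\label{sec:main}

We now prove Theorem~\ref{thm:intro}. The towers and the amenability of the action are used only in the following lemma.

\begin{lma}\label{lma:sparse}
Let $G\acton X$ be amenable, and let $H\leq G$ admit $n$-paradoxical towers. For every finite set $T\subseteq H$ there are a closed set $V\subseteq X$ and $g_1,\ldots,g_n\in H$ such that
\begin{enumerate}
\item $X=g_1V\cup\ldots\cup g_nV$;
\item $N_T(x,V)\leq3n$ for all $x\in X$.
\end{enumerate}
\end{lma}

\begin{proof}
Apply Definition~\ref{df:towers} to $T^{-1}$ to get $A_1,\ldots,A_n$ and $g_1,\ldots,g_n$. Write $G=\bigsqcup_{r\in R}Hr$, and set $A=(A_1\cup\ldots\cup A_n)R$. Then the sets $t^{-1}A$, for $t\in T$, are pairwise disjoint, and $g_1A,\ldots,g_nA$ cover $G$. Put $\ep=\frac{1}{3n}$. Amenability gives a continuous map $\mu\colon X\to\Prob(G)$ with
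\[|\mu(gx)(A)-\mu(x)(g^{-1}A)|<\ep\]
for all $x\in X$ and $g\in T\cup\{g_1^{-1},\ldots,g_n^{-1}\}$. Consider the closed set
\[V=\{x\in X\colon\mu(x)(A)\geq2\ep\},\]
and fix $x\in X$. For some $i$ we have $\mu(x)(g_iA)\geq\frac1n=3\ep$, and then $g_i^{-1}x\in V$. This proves (1). If $t\in T$ and $tx\in V$, then $\mu(x)(t^{-1}A)>\ep$. By disjointness, at most $3n$ elements $t$ can satisfy this, which proves (2).
\end{proof}

\begin{thm}\label{thm:main}
Let $G\acton X$ be amenable and minimal, and suppose that a normal subgroup $H$ of $G$ admits $n$-paradoxical towers. Then $X$ is infinite, and $X\prec U$ for every nonempty open set $U\subseteq X$. In particular, $G\acton X$ has dynamical comparison.
\end{thm}

\begin{proof}
If $X$ were finite, Lemma~\ref{lma:sparse} would give $|X|\leq n|V|$ and $|T||V|\leq3n|X|$, the latter by summing (2) over $x$. Then $|T|\leq3n^2$ for all finite $T\subseteq H$, which is absurd. So $X$ is infinite.

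By minimality and compactness, finitely many translates of any nonempty open set cover $X$. Hence $U$ is infinite, and it contains pairwise disjoint nonempty open sets $U_1,\ldots,U_n$. Choose a finite set $F\subseteq G$ with $F^{-1}U_i=X$ for all $i$. Then choose a finite set $D\subseteq H$ with
\[|D|>3n|F|^3,\]
and set $S=FD$. Given $x\in X$ and $i\leq n$, for each $d\in D$ there is $f_d\in F$ with $f_ddx\in U_i$. The map $d\mapsto f_dd$ is at most $|F|$-to-one, so
\begin{equation}\label{eq:many}
N_S(x,U_i)\geq|D|/|F|>3n|F|^2.
\end{equation}

Since $H$ is normal, we have $S^{-1}S\subseteq HF^{-1}FH=HF^{-1}F$. Thus there is a finite set $T\subseteq H$ with $S^{-1}S\subseteq TF^{-1}F$. Let $V$ and $g_1,\ldots,g_n$ be given by Lemma~\ref{lma:sparse} for this $T$. For all $x\in X$, we get
\begin{equation}\label{eq:few}
N_{S^{-1}S}(x,V)\leq\sum_{e\in F^{-1}F}N_T(ex,V)\leq3n|F|^2.
\end{equation}
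By \eqref{eq:many}, \eqref{eq:few} and Lemma~\ref{lma:greedy}, we have $V\prec U_i$, and therefore $g_iV\prec U_i$, for every $i$. The sets $g_iV$ cover $X$ and the sets $U_i$ are disjoint subsets of $U$, so $X\prec U$.
\end{proof}

\begin{cor}
In the setting of Theorem~\ref{thm:main}, assume also that $X$ is metrizable and that the action is topologically free. Then $C(X)\rtimes G$ is a unital Kirchberg algebra in the UCT class.
\end{cor}

\begin{proof}
The algebra is unital and separable. For an amenable action of a countable group on a compact metrizable space, the full and reduced crossed products coincide and are nuclear \cite[Theorem~4.3.4]{BO}, and they satisfy the UCT \cite{Tu}. Simplicity and pure infiniteness follow from Theorem~\ref{thm:main} and Proposition~\ref{prop:Ma}.
\end{proof}

This completes the proof of Theorem~\ref{thm:intro}. Taking $G=H\times K$, with normal subgroup $H\times\{1\}$, gives \cite[Theorem~B]{GGKN}.

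\begin{rem}
Normality can be weakened to the assumption that $H$ is \emph{commensurated}, meaning that each double coset $HgH$ is a finite union of right cosets of $H$. In that case, choose a finite set $E\subseteq G$ with $HF^{-1}FH\subseteq HE$, take $|D|>3n|F||E|$, and choose $T$ with $S^{-1}S\subseteq TE$. Then \eqref{eq:many} and \eqref{eq:few} hold with $|E|$ in place of $|F|^2$.
\end{rem}

\section{Examples of groups with towers in a normal subgroup}\label{sec:examples}

Countable nonabelian free groups admit paradoxical towers \cite[Theorem~C]{GGKN}. Theorem~\ref{thm:intro} therefore applies to every countable group with a nonabelian free normal subgroup. We record two instances, which play no role in the proof above.

\begin{eg}
Theorem~\ref{thm:intro} applies to the Baumslag--Solitar groups $BS(m,n)=\langle a,b\colon ab^ma^{-1}=b^n\rangle$ for all $|m|,|n|\geq2$. This includes the case $|m|=|n|$, which is left out of \cite[Theorem~C]{GGKN}.
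\end{eg}

\begin{proof}
Let $a$ and $b$ act on $\mathbb{Q}$ by $x\mapsto\frac nmx$ and $x\mapsto x+1$. The kernel of this action meets every conjugate of $\langle b\rangle$ trivially. It therefore acts freely on the Bass--Serre tree, and so it is free. It is nonabelian, because the quotient is solvable and $BS(m,n)$ is nonamenable.
\end{proof}

\begin{eg}
Theorem~\ref{thm:intro} applies to the braid group $B_3$, which is not of the form $H\times K$ with $H$ admitting paradoxical towers.
\end{eg}

\begin{proof}
We use the standard facts that $B_3$ is torsion-free, that its commutator subgroup is free of rank two, and that its quotient by its center $Z$ is $\Z/2\ast\Z/3$. The second fact gives the first assertion.

Next, a group $H$ with $n$-paradoxical towers has finite center, by the argument of \cite[Example~4.16]{GGKN}. Otherwise, take towers for a set $D$ of $n+1$ central elements, and a finitely additive probability measure on $H$ that is invariant under the center. For each $i$, the sets $dg_iA_i=g_idA_i$, for $d\in D$, are disjoint. So each $g_iA_i$ has measure at most $\frac1{n+1}$, and these $n$ sets cannot cover $H$.

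If $B_3=H\times K$ with $H$ admitting paradoxical towers, it follows that $H$ has trivial center. Then $Z\subseteq K$ and $\Z/2\ast\Z/3\cong H\times K/Z$. A nontrivial free product is directly indecomposable, so $H\cong\Z/2\ast\Z/3$. This is impossible, as $B_3$ is torsion-free.
\end{proof}

\end{document}
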